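\documentclass[a4paper]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Pro}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Con}[Teo]{Conjecture}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\He}{\operatorname{He}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{{\cal O}}

\begin{document}

\title{On Nagata's conjecture for subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conjectures of Nagata and Szemberg, proved in 2026, give the Seshadri
constant of many very general points. We consider the same problem for
very general members $Z_1,\dots,Z_r$ of arbitrary base point free families
of subschemes of a polarized variety $(X,L)$. The $Z_i$ may have any
dimension and may meet, and the characteristic is arbitrary. We prove that
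intersection numbers with subvarieties \emph{chosen independently of the
$Z_i$} determine the inverse of the Seshadri constant, up to an explicit
error that does not grow with $r$.

For a mobile family of smooth subvarieties $Z$ of codimension $c$ in a
smooth variety, this gives
$$\lim_{r\to\infty}\frac{1}{\varepsilon(L,Z_1,\dots,Z_r)\sqrt[c]{r}}
=\sup_{W\subset X}\Big\{x\ \Big|\ \int_W e^{xL-Z/c!}=0\Big\}.$$
Thus for subspaces of codimension two in $\P^n$, Nagata's $\sqrt r$ is
multiplied by the largest zero of the $n$-th Hermite polynomial. We also
determine the asymptotics of the multipoint Seshadri constants of every
ample vector bundle.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an uncountable algebraically closed field of any
characteristic, varieties are integral, $X$ is a projective variety of
dimension $n\ge1$, and $L$ is an ample divisor on $X$. The degree of a
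$p$-dimensional subvariety $W$ is $\deg W=L^p\cdot W$. Given closed
subschemes $Z_1,\dots,Z_r\subsetneq X$, let $\pi:\tilde X\to X$ be the
blowup of the product of their ideals. The inverse image of $Z_i$ is a
Cartier divisor $E_i$, and we write $L$ for $\pi^*L$. For real weights
$m_i>0$, put
$$s=\inf\Big\{d\in\mathbb R\ \Big|\ dL-\sum m_iE_i\text{ is nef}\Big\}.$$
When all weights are $1$ this is the $s$-invariant of \cite{CEL01}, and
$1/s$ is the Seshadri constant $\varepsilon(L,Z_1,\dots,Z_r)$. For $r$
very general points one writes $\varepsilon(L,r)$.

The value of $\varepsilon(L,r)$ for large $r$ was predicted by M. Nagata
\cite{Nag59} for the plane and by T. Szemberg \cite{Sze01} in general.
O. K\"uchle \cite{Kuc96} showed that the prediction is asymptotically
correct, and J. Ro\'e \cite{Roe03} and Ro\'e--Ross \cite{RR09} related it
to the case of projective space. It was proved in \cite{OAIa},
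\cite{OAIb}, \cite{OAIc}. We quote the form given by A. Ito
\cite[Theorem 1.1]{Ito26}, which allows singular varieties and any
characteristic (see also \cite{LU26}, \cite{Tev26}).

\begin{Teo}[OpenAI]\label{points}
If $n\ge2$, then $\varepsilon(L,r)=\sqrt[n]{L^n/r}$ for all sufficiently
large $r$.
\end{Teo}

The proof of Theorem \ref{points} moves all the points into a small
coordinate chart, which cannot be done with centers of positive dimension.
For disjoint linear spaces there is a conjecture \cite{DHST14}, stated in
terms of the Waldschmidt constant $\hat\alpha$. This is the infimum of
$\deg F/m$ over all $m\ge1$ and all nonzero forms $F$ that vanish to order
$m$ along every $Z_i$.

\begin{Con}[Dumnicki--Harbourne--Szemberg--Tutaj-Gasi\'nska]\label{flats}
For $r\gg0$ very general linear subspaces of $\P^n$ of a fixed dimension
less than $n/2$, the constant $\hat\alpha$ is the largest real root $d$ of
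$(dL-\sum E_i)^n$, where $L$ is a hyperplane.
\end{Con}

For arbitrary families the top self-intersection does not suffice, because
a fixed subvariety may meet all the $Z_i$ and obstruct nefness. We
therefore make the following definitions. A \emph{family} is a closed
subscheme of $X\times T$, where $T$ is a variety, and its members are the
fibers $Z_t\subset X$. It is \emph{free} if no point of $X$ lies on all
members. Take $r$ free families, not necessarily distinct. For a
subvariety $W\subset X$ of dimension $p\ge1$, set
$$P_W(d)=\Big(dL-\sum m_iE_i\Big)^p\cdot\tilde W,$$
where the members $Z_i$ are very general and \emph{chosen after} $W$, and
$\tilde W$ is the strict transform. The \emph{expected value} of $s$ is
$$\sigma=\sup\{d\in\mathbb R\mid P_W(d)=0\text{ for some }W\subset X\}.$$
For points with weight $1$ only $W=X$ matters, and
$\sigma=\sqrt[n]{r/L^n}$.

The difficulty in problems of Nagata type comes from subvarieties that
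depend on the $Z_i$, whose singularities along the $Z_i$ are unknown. The
number $\sigma$ ignores them. Our main result bounds their effect.

\begin{Teo}\label{main}
Let $Z_1,\dots,Z_r$ be very general members of free families on $X$, with
real weights $m_i>0$. Let $a_i>0$ be such that $a_iL-E_i$ is nef; for
instance, $L$ is very ample and $Z_i$ is cut out by forms of degree $a_i$.
Then
$$\sigma\le s\le\sigma+n(n-1)\max_i a_im_i.$$
\end{Teo}

No hypothesis is made on the singularities of $X$ or of the $Z_i$, and the
error involves neither $r$ nor $L^n$. An error of the order of
$\max a_im_i$ is unavoidable in a statement this uniform. Indeed, for
$r\le N$ points with weight $1$ on $\P^1\times\P^1$ and $L$ of bidegree
$(1,N)$, one can take $a_i=1$, and $s=1$ while $\sigma=\sqrt{r/2N}$.

To compute $\sigma$, suppose that $X$ is smooth. Call a family
\emph{mobile of codimension $c\ge1$} if its general member $Z$ is nonempty
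and smooth of pure codimension $c$, and if every subvariety $W$ meets a
general member in dimension at most $\dim W-c$ (so not at all if
$\dim W<c$). The translates of a smooth subvariety of a homogeneous
variety form a mobile family \cite{Kle74}. In characteristic zero, so do
the fibers of a nonconstant morphism, and the zero loci of the sections of
a globally generated bundle whose general section has a zero. We write
$s_r$ and $\sigma_r$ for $s$ and $\sigma$ in the case of $r$ members of a
single family, all with weight $1$. For $\dim W=p\ge1$ let
$$Q_W(x)=p!\int_We^{xL-Z/c!}
=\sum_{0\le j\le p/c}\frac{(-1)^jp!}{j!\,(c!)^j(p-cj)!}\,
(L^{p-cj}\cdot Z^j\cdot W)\,x^{p-cj},$$
and let $\lambda$ be the supremum of the real roots of all the $Q_W$.

\begin{Teo}\label{limit}
For a mobile family of codimension $c$ on a smooth projective variety,
$0<\lambda<\infty$ and
$$\lim_{r\to\infty}s_r/\sqrt[c]{r}=\lambda.$$
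\end{Teo}

In particular, the limit depends only on $L$ and the numerical class of
$Z$. When a single subvariety is responsible for $\lambda$, the error in
Theorem \ref{main} drops to the size of the increment of
$\lambda\sqrt[c]r$ caused by boundedly many extra members.

\begin{Teo}\label{fine}
In the situation of Theorem \ref{limit}, assume that there are a
subvariety $V\subset X$, possibly $X$ itself, and $\gamma>0$ such that
$Q_W(\lambda)\ge\gamma\deg W$ for all $W\ne V$. Then
$$s_r=\sigma_r+O\big(r^{1/c-1}\big).$$
If moreover $\dim V=c$ and $Z\cdot V=1$, then
$s_r=\sigma_r=\sqrt[c]{r/\deg V}$ for all sufficiently large $r$.
\end{Teo}

The hypothesis holds, with $V=X$, for translates in projective space.

\begin{Cor}\label{proj}
Let $Z\subset\P^n$ be a smooth subvariety of codimension $c\ge2$ and
degree $z$, and let $L$ be a hyperplane. For $r\gg0$ very general
projective translates of $Z$, the number $\sigma_r$ is the largest real
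root of $(dL-\sum E_i)^n$, and
$$s_r=\sigma_r+O\big(r^{1/c-1}\big),\qquad
\hat\alpha=\sigma_r+O\big(r^{1/c-1}\big).$$
Moreover, $\lambda$ is the largest real root $x$ of the coefficient of
$t^n$ in $e^{xt-zt^c/c!}$.
\end{Cor}

If $c\le n/2$ the translates meet each other. All their multiple
intersections then contribute to the leading term, so this range lies
outside Conjecture \ref{flats}. The basic case is that of codimension two.
Define the Hermite polynomials by $\sum\He_n(x)t^n/n!=e^{xt-t^2/2}$.

\begin{Cor}\label{hermite}
Let $h_n$ be the largest zero of $\He_n$, $n\ge2$. For $r$ very general
linear subspaces of codimension two in $\P^n$, both $s_r$ and $\hat\alpha$
are equal to
$$h_n\sqrt r-\frac{h_n^2-n+1}{3}+O\Big(\frac1{\sqrt r}\Big).$$
\end{Cor}

Here $h_2=1$ gives Nagata's $\sqrt r$. The next values are $h_3=\sqrt3$
and $h_4=\sqrt{3+\sqrt6}$.

At the other extreme are the fibers of a morphism, where the proper
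subvarieties of $X$ can no longer be neglected.

\begin{Cor}\label{fibers}
Let $f:X\to B$ be a surjective morphism of projective varieties, with
$\dim B=b\ge1$. Put
$$\theta=\inf_W\frac{L^p\cdot W}{\binom pb\,(L^{p-b}\cdot W_t)},$$
where $W$ runs over the subvarieties that dominate $B$, $p=\dim W$, and
$W_t$ is a general fiber of $W\to B$. Then $\theta>0$, and for $r$ very
general fibers of $f$,
$$\sqrt[b]{r/\theta}\le s_r\le\sqrt[b]{r/\theta}+n(n-1)s_1.$$
\end{Cor}

Take $X=\P({\cal E})$ and $L=\O(1)$, where $\cal E$ is an ample vector
bundle on $B$. Then $1/s_r$ is the $r$-point version
$\varepsilon({\cal E},r)$ of the Seshadri constant studied by C. Hacon
\cite{Hac00} and by Fulger--Murayama \cite{FM21}, and we obtain
$\varepsilon({\cal E},r)\sim\sqrt[b]{\theta/r}$. The choice $W=X$ gives
the usual upper bound by the top Segre class. That bound is asymptotically
attained if and only if no dominant subvariety gives a smaller quotient.
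This condition has the same shape as the numerical criterion of
Datar--Pingali \cite{DP21} for inverse Hessian equations, although we use
no analysis.

For $\O(1)\oplus\O(2)$ on $\P^2$ the condition fails: $W=X$ gives $7/3$
and a section gives $1$. For the tangent bundle of $\P^2$ it holds. There
$X$ is the flag variety, $L=H_1+H_2$ is the sum of the two hyperplane
classes, $Z=H_1^2$, and $Q_X=6x^3-3x$. A surface
$W\equiv uH_1+vH_2$ has $u,v\ge0$ and $Q_W=3(u+v)x^2-v$. So Theorem
\ref{fine} applies with $V=X$, and
$$\varepsilon(T_{\P^2},r)=\sqrt{\frac{2}{r+O(1)}}.$$

These results fall short of the exact equality $s_r=\sigma_r$ for
$r\gg0$. We obtain it only in the last case of Theorem \ref{fine}, which
is also the only place where Theorem \ref{points} is used. In particular
we do not prove Conjecture \ref{flats}, nor the conjectural description of
the nef cone of the plane blown up at very general points.

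The starting point of the proof is an idea that goes back to
Ein--Lazarsfeld \cite{EL93}, G. Xu \cite{Xu94} and K\"uchle \cite{Kuc96}.
A curve through very general points moves when one of the points moves, so
it cannot lie in a divisor built from the other points. For centers of
positive dimension, a curve may move only inside a proper subvariety, of
unknown degree, which itself depends on the centers. We show that after
forgetting at most $n-1$ centers, this subvariety depends on none of them.
The argument uses only fields of definition, which is why it works in
every characteristic and on singular varieties.

\section{Curves depending on generic parameters}

Fix a countable algebraically closed subfield $k_0\subset k$ over which
$X$, $L$ and the families are defined, and let $T_1,\dots,T_r$ be the
parameter spaces. A tuple $(t_1,\dots,t_r)\in\prod T_i$ is \emph{generic
over $k_0$} if it lies in no proper closed subset defined over $k_0$. Any
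two such tuples are conjugate under $\operatorname{Aut}(k/k_0)$, and
conjugation preserves intersection numbers and nefness. So $s$ can be
computed with any generic tuple, and the same is true of $P_W$ if $W$ is
defined over $k_0$. We fix a generic tuple and put $Z_i=Z_{t_i}$. A
subvariety defined over $k_0$ has a $k_0$-point, so by freeness it is
contained in no $Z_i$.

For $I\subset\{1,\dots,r\}$, let $k_I$ be the algebraic closure in $k$ of
$k_0(t_i\mid i\in I)$. Transcendence bases of the fields $k_0(t_i)$ over
$k_0$ together form an algebraically independent set. It follows that
$(t_i)_{i\notin I}$ is generic over $k_I$, and that
\begin{equation}\label{meet}
k_I\cap k_{I'}=k_{I\cap I'}.
\end{equation}

If a curve $\tilde C\subset\tilde X$ is contracted by $\pi$, then
$-E_i\cdot\tilde C=(a_iL-E_i)\cdot\tilde C\ge0$, so it imposes no
condition on $s$. For the remaining curves we write
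$\nu_i=(E_i\cdot\tilde C)/(L\cdot\tilde C)$. Then
\begin{equation}\label{nu}
\nu_i\le a_i,\qquad s=\sup_{\tilde C}\sum_{i=1}^rm_i\nu_i.
\end{equation}
Curves inside the $E_i$ are allowed, so some $\nu_i$ may be negative.

\begin{Lem}\label{taylor}
One has $\sigma\le s$. For every subvariety $W$ of dimension $p\ge1$, the
expansion of $P_W$ in powers of $d-\sigma$ has nonnegative coefficients.
In particular, for $d\ge\sigma$,
$$P_W(d)\ge(d-\sigma)^p\deg W,\qquad (d-\sigma)P_W'(d)\le p\,P_W(d).$$
\end{Lem}

\begin{proof}
Given $W$, we may choose $k_0$ so that $W$ is defined over it. For $d>s$,
the class $dL-\sum m_iE_i$ is the sum of a nef class and $(d-s)L$, so
$P_W(d)\ge(d-s)^p\deg W>0$. Hence $\sigma\le s$.

The leading coefficient of $P_W$ is $\deg W$, so $P_W(\sigma)\ge0$ by the
definition of $\sigma$. This proves the second claim for $p=1$. If
$p\ge2$, take $q$ with $qL$ very ample, and $H\in|qL|$ generic over
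$k_{\{1,\dots,r\}}$. Write $H\cdot W=\sum e_jW_j$. The $W_j$ are defined
over the algebraic closure of $k_0(H)$, over which $(t_1,\dots,t_r)$ is
still generic. Since $|qL|$ has no base points, no component of
$\pi^*H\cdot\tilde W$ lies in $\bigcup E_i$, so this cycle equals
$\sum e_j\tilde W_j$. Thus $P_W'=(p/q)\sum e_jP_{W_j}$, and the claim
follows by induction on $p$.
\end{proof}

Let $C\subset X$ be a curve. Denote by $W_I$ the smallest closed subset of
$X$ that is defined over $k_I$ and contains $C$. It is irreducible,
because $k_I$ is algebraically closed and $C$ is irreducible. Clearly
$I'\subset I$ implies $W_{I'}\supset W_I$.

\begin{Lem}\label{forget}
There is a subset $I\subset\{1,\dots,r\}$ that omits at most $n-1$ indices
and such that $W_I$ is defined over $k_0$.
\end{Lem}

\begin{proof}
Start with $I=\{1,\dots,r\}$. As long as some $i\in I$ has
$W_{I\setminus\{i\}}\ne W_I$, remove one such $i$. Each removal raises the
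dimension of $W_I$, which lies between $1$ and $n$, so there are at most
$n-1$ removals. If the final set $I$ is empty we are done. Otherwise $W_I$
is defined over $k_{I\setminus\{i\}}$ for every $i\in I$. Embed $X$ in a
projective space over $k_0$. Each graded piece of the ideal of $W_I$ has a
unique basis in reduced echelon form with respect to the monomials. The
coefficients of this basis lie in every $k_{I\setminus\{i\}}$, and by
(\ref{meet}) these fields intersect in $k_0$.
\end{proof}

Theorems \ref{main} and \ref{fine} both rest on the following estimate for
an individual curve.

\begin{Pro}\label{curve}
Let $\tilde C\subset\tilde X$ be a curve whose image $C\subset X$ is a
curve, and let $I$ be a set of indices such that $W=W_I$ is defined over
$k_0$. If $\delta>0$ satisfies $\delta P_W'(s)<P_W(s)$, then
$$\sum_{i\in I}m_i\nu_i\le s-\delta.$$
\end{Pro}

\begin{proof}
We use Siu's criterion: if $D$ and $N$ are nef classes on a projective
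variety of dimension $p$ and $D^p>p\,D^{p-1}\cdot N$, then $D-N$ is big.
(See \cite[Theorem 2.2.15]{Laz04}. The proof there works in any
characteristic, and the case of real classes follows by approximation.)
Apply it on $\tilde W$ to $D=sL-\sum_{i=1}^rm_iE_i$ and $N=\delta L$. The
required inequality is exactly $P_W(s)>\delta P_W'(s)$. The $E_i$ restrict
to effective divisors on $\tilde W$, so
$$M=(s-\delta)L-\sum_{i\in I}m_iE_i$$
is big on $\tilde W$ too.

Let $W'$ be the blowup of $W$ along the product of the ideals of the
$Z_i\cap W$, $i\in I$. This variety, and the divisors $L$ and $E_i$
($i\in I$) on it, are defined over $k_I$. There is a birational morphism
$\tilde W\to W'$, so $M$ is big on $W'$. We must show that
$M\cdot\tilde C\ge0$. Since bigness is an open condition, it suffices to
do so for big classes $M'=d'L-\sum_{i\in I}m_i'E_i$ with rational
coefficients.

Some positive multiple of $M'$ has a nonzero section on $W'$. By flat base
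change it has one, say $g$, that is defined over $k_I$. Take the union of
the image of $\{g=0\}$ in $W$ with the sets $Z_i\cap W$, $i\in I$. This is
a proper closed subset of $W$ defined over $k_I$, so by the definition of
$W_I$ it does not contain $C$. Hence the normalization $\Gamma$ of
$\tilde C$ maps to $W'$, and $g$ does not vanish identically on it. Thus
$M'$ has nonnegative degree on $\Gamma$. For $i\in I$, the pullback of
$E_i$ to $\Gamma$ is the inverse image of $Z_i$, whether we compute it
through $W'$ or through $\tilde X$. Therefore $M'\cdot\tilde C\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality is in Lemma \ref{taylor}. For the second, we may
assume $s>\sigma$. Take $0<\delta<(s-\sigma)/n$. By Lemma \ref{taylor},
$\delta P_W'(s)<P_W(s)$ for every $W$. Given a curve $\tilde C$ not
contracted by $\pi$, choose $I$ as in Lemma \ref{forget}. Use Proposition
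\ref{curve} for the indices in $I$, and (\ref{nu}) for the others. This
gives
$$\sum_{i=1}^rm_i\nu_i\le s-\delta+(n-1)\max a_im_i.$$
Taking the supremum over $\tilde C$, we get
$\delta\le(n-1)\max a_im_i$. Now let $\delta$ tend to $(s-\sigma)/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fibers}]
The fibers form a free family. If $W$ does not dominate $B$, it misses the
$Z_i$, and $P_W(d)=d^p\deg W$. If it does, then the $t_i$ are smooth
points of $B$ over which $W$ is flat. So the divisors $E_i|_{\tilde W}$
are disjoint and isomorphic to $W_{t_i}\times\P^{b-1}$, and $-E_i$
restricts to the hyperplane class of the second factor. Hence
$$P_W(d)=d^p\deg W-r\binom pb d^{p-b}(L^{p-b}\cdot W_t).$$
Since $\sigma_r$ is finite, we get $\theta>0$ and
$\sigma_r=\sqrt[b]{r/\theta}$. Apply Theorem \ref{main} with $a_i=s_1$.
\end{proof}

From now on $X$ is smooth, the $Z_i$ belong to one mobile family of
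codimension $c$, and all weights are $1$. We fix $a>0$ such that the
classes $F_i=aL-E_i$ are nef, and we write $P_{W,r}$ to show the number of
members. Let $\rho_i:Y_i\to X$ be the blowup of $Z_i$ alone. The numerical
classes $\phi_j=\rho_{i*}\big((-E_i)^j\big)$ do not depend on $i$. They
satisfy $\phi_0=1$, $\phi_j=0$ for $0<j<c$, and $\phi_c=-Z$. Put
$\phi=\sum\phi_j/j!$.

\begin{Lem}\label{product}
For every subvariety $W$ of dimension $p\ge1$,
$$P_{W,r}(d)=p!\int_We^{dL}\phi^r.$$
Moreover, if $\ell=j_1+\dots+j_r\le p$, then
$|\phi_{j_1}\cdots\phi_{j_r}\cdot L^{p-\ell}\cdot W|\le(2a)^\ell\deg W$.
\end{Lem}

\begin{proof}
Assume that $W$ is defined over $k_0$. Consider
$\rho=\prod\rho_i:\prod Y_i\to X^r$ and the diagonal copy
$\Delta_W\subset X^r$ of $W$. Applying mobility repeatedly, we see that
$W\cap\bigcap_{i\in J}Z_i$ has dimension at most $p-c|J|$ for every set
$J$ of indices. Over a point of $\Delta_W$ that lies on exactly the $Z_i$
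with $i\in J$, the fiber of $\rho$ has dimension $(c-1)|J|$. So the part
of $\rho^{-1}(\Delta_W)$ over such points has dimension at most $p-|J|$.
Consequently $\rho^{-1}(\Delta_W)$ has a single component of dimension
$p$, namely $\tilde W$, and $\rho$ is an isomorphism near its generic
point. Therefore $\rho^*[\Delta_W]=[\tilde W]$, and the projection formula
\cite[\S8.3]{Ful98} gives
$$(-E_1)^{j_1}\cdots(-E_r)^{j_r}\cdot L^{p-\ell}\cdot\tilde W
=\phi_{j_1}\cdots\phi_{j_r}\cdot L^{p-\ell}\cdot W.$$
The formula for $P_{W,r}$ follows by expanding $e^{dL-\sum E_i}$.

The $F_i$ are nef, and $aL-F_i$ is effective on $\tilde W$. So any product
of $j$ of the $F_i$ with $L^{p-j}\cdot\tilde W$ lies between $0$ and
$a^j\deg W$. Substituting $-E_i=F_i-aL$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Write $\log\phi=-Z/c!+\sum_{j>c}\psi_j$, where $\psi_j$ has codimension
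$j$ and is a polynomial in the classes $\phi_i$. By Lemma \ref{product},
$$R_{W,r}(x):=\frac{P_{W,r}(x\,r^{1/c})}{r^{p/c}\deg W}
=\frac{p!}{\deg W}\int_W
\exp\Big(xL-\frac Z{c!}+\sum_{j>c}r^{1-j/c}\psi_j\Big).$$
By the bound in the same lemma, the monic polynomials $R_{W,r}$ and
$Q_W/\deg W$ have coefficients bounded independently of $W$ and $r$, and
\begin{equation}\label{close}
R_{W,r}=Q_W/\deg W+O\big(r^{-1/c}\big)
\end{equation}
coefficientwise, uniformly in $W$. In particular all their roots lie in a
fixed bounded set, and $\lambda<\infty$. For a complete intersection $W$
of dimension $c$ we have $Z\cdot W>0$, so $\lambda>0$.

As in Lemma \ref{taylor}, for $p\ge2$ the derivative $Q_W'$ is a positive
combination of the polynomials of the components of a hyperplane section.
Hence $Q_W(x)\ge(x-\lambda)^p\deg W$ for $x\ge\lambda$. Put
$x_r=\sigma_r/r^{1/c}$. Lemma \ref{taylor} gives
$R_{W,r}(x)\ge(x-x_r)^p$ for $x\ge x_r$. By (\ref{close}), a root
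$x>\lambda$ of $R_{W,r}$ therefore satisfies $(x-\lambda)^p=O(r^{-1/c})$.
Likewise, a root $x>x_r$ of $Q_W$ satisfies $(x-x_r)^p=O(r^{-1/c})$. Both
estimates are uniform in $W$, so $x_r\to\lambda$. Finally,
$s_r-\sigma_r$ is bounded by Theorem \ref{main}.
\end{proof}

To improve the error, we must arrange that the forgotten indices have
small $\nu_i$. We do so by first adjoining to the ground field the
parameters with large $\nu_i$.

\begin{proof}[Proof of Theorem \ref{fine}]
We may assume that $V$ is defined over $k_0$. By Theorem \ref{limit} there
is $A$ such that $s_q\le Aq^{1/c}$ for all $q\ge1$. Moreover
$s_q/q^{1/c}\to\lambda$. So, by (\ref{close}) and the hypothesis,
$R_{W,q}(s_q/q^{1/c})\ge\gamma/2$ for all $W\ne V$ once $q$ is large,
while the derivatives $R'_{W,q}(s_q/q^{1/c})$ are uniformly bounded. Thus
there is $\beta>0$ such that, for all large $q$,
\begin{equation}\label{room}
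\beta q^{1/c}P'_{W,q}(s_q)<P_{W,q}(s_q)\qquad\text{for all }W\ne V.
\end{equation}
Choose $0<\eta<1$ so small that
$$\lambda'=(\lambda-\beta)(1-\eta)^{1/c}+A\eta^{1/c}<\lambda.$$

Let $r$ be large, put $q=\lfloor\eta r\rfloor$, and let $\tilde C$ be a
curve not contracted by $\pi$. Let $S$ consist of $q$ indices with the
largest values of $\nu_i$. The class $s_qL-\sum_{i\in S}E_i$ is nef, so
\begin{equation}\label{small}
\sum_{i\in S}\nu_i\le Aq^{1/c},\qquad
\nu_j\le Aq^{1/c-1}\quad\text{for }j\notin S.
\end{equation}
Apply Lemma \ref{forget} to the other $r-q$ members, with $k_S$ in place
of $k_0$. We get a partition $\{1,\dots,r\}=S\sqcup I\sqcup J$ such that
$|J|\le n-1$ and $W=W_{S\cup I}$ is defined over $k_S$.

Suppose first that $W\ne V$. Apply Proposition \ref{curve} over $k_S$ to
these $r-q$ members. By (\ref{room}) it gives
$\sum_{i\in I}\nu_i\le s_{r-q}-\beta(r-q)^{1/c}$. Together with
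(\ref{small}), this yields
$$\sum_{i=1}^r\nu_i\le(\lambda'+o(1))\,r^{1/c},$$
uniformly in $\tilde C$. Since $s_r\sim\lambda r^{1/c}$, for large $r$
these curves can be left out of the supremum in (\ref{nu}).

For the remaining curves $W=V$, which is defined over $k_0$. If
$s_r>\sigma_r$, take $0<\delta<(s_r-\sigma_r)/n$. Apply Proposition
\ref{curve} over $k_0$, to all $r$ members and the set $S\cup I$. With
(\ref{small}) it gives
$$\sum_{i=1}^r\nu_i\le s_r-\delta+(n-1)Aq^{1/c-1}.$$
Taking the supremum, we find $s_r-\sigma_r\le n(n-1)Aq^{1/c-1}$. This is
the first assertion.

Assume now that $\dim V=c$ and $Z\cdot V=1$. Then $Z_i$ meets $V$
properly, in a single point $p_i$ with intersection multiplicity one. So
$V$ is smooth at $p_i$ and the intersection is transverse
\cite[Proposition 8.2]{Ful98}. By mobility, $p_i$ lies in no proper
subvariety of $V$ defined over $k_{\{1,\dots,i-1\}}$. Thus
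$p_1,\dots,p_r$ are very general points of $V$. We have seen that for
large $r$ only curves with $C\subset V$ matter in (\ref{nu}), and for
these $\nu_i=\mult_{p_i}C/(L\cdot C)$. By Theorem \ref{points} (or
trivially if $c=1$), $s_r\le\sqrt[c]{r/\deg V}$ for large $r$. This number
is a root of $P_{V,r}(d)=d^c\deg V-r$, so it is at most $\sigma_r\le s_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
In $\P^n$, the polynomials $P_{W,r}/\deg W$ and $G_p=Q_W/\deg W$ depend
only on $p=\dim W$. Putting $G_0=1$, we have
$\sum G_pt^p/p!=e^{xt-zt^c/c!}$ modulo $t^{n+1}$. So $G_p=x^p$ for $p<c$,
$G_c=x^c-z$, and differentiation in $t$ gives
$$G_{p+1}=xG_p-z\binom p{c-1}G_{p+1-c}.$$
We claim that for $c\le p\le n$ the polynomial $G_p$ has a largest real
root $g_p>0$, which exceeds all real roots of $G_0,\dots,G_{p-1}$. This is
clear for $p=c$. If it holds for $p<n$, then $G_{p+1}(g_p)<0$ because
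$c\ge2$, so it holds for $p+1$.

Thus $\lambda=g_n$, and $G_p(\lambda)>0$ for $p<n$. So Theorem \ref{fine}
applies with $V=\P^n$. Since $\sigma_r/r^{1/c}\to\lambda$, (\ref{close})
shows that for large $r$ the number $\sigma_r$ is the largest real root of
$P=P_{\P^n,r}$. It also shows that $P'(s_r)>0$.

For rational $d>s_r$ the class $dL-\sum E_i$ is big, which gives
$\hat\alpha\le s_r$. Conversely, let $F\ne0$ vanish to order $m$ along
each $Z_i$. On the normalization of $\tilde X$, the divisor of $F$
contains each $mE_i$. The dimension count in Lemma \ref{product} shows
that the $E_i$ have no common components, so $(\deg F)L-m\sum E_i$ is
effective there. Intersect it with $D^{n-1}$, where $D=s_rL-\sum E_i$ is
nef. We get
$$\frac{\deg F}m\ge s_r-\frac{nP(s_r)}{P'(s_r)}\ge s_r-n(s_r-\sigma_r).$$
The last inequality holds because $P(\sigma_r)=0$ and $P$ is convex on
$[\sigma_r,\infty)$, by Lemma \ref{taylor}. The estimate for $\hat\alpha$
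now follows from the one for $s_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hermite}]
On the blowup of a subspace of codimension two, $(L-E)^2=0$. Hence
$\phi=e^{-L}(1+L)$ and $\log\phi=-L^2/2+L^3/3-\cdots$. Therefore
$$R_{\P^n,r}=\He_n+\frac1{3\sqrt r}\He_n'''+O(1/r).$$
The root $h_n$ of $\He_n$ is simple. From Hermite's equation
$\He_n''=x\He_n'-n\He_n$ and its derivative we obtain
$\He_n'''(h_n)=(h_n^2-n+1)\He_n'(h_n)$. So
$$\frac{\sigma_r}{\sqrt r}=h_n-\frac{h_n^2-n+1}{3\sqrt r}+O(1/r),$$
and Corollary \ref{proj} completes the proof.
\end{proof}

\end{document}
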